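\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of linear inviscid damping in Gevrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jia's theorem on linear inviscid damping in Gevrey spaces near monotone shear flows in a finite channel, with no smallness assumption and no loss in the Gevrey radius. The theorem is deduced from the limiting absorption principle in $H^1$ by one change of variables and the Leibniz rule. The argument also gives a pointwise bound for the solution operator in Fourier space.
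\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main equations}
Let $(b(y),0)$ be a shear flow in the channel $\T\times[0,1]$, where $\T=\R/2\pi\Z$. In terms of the real-valued vorticity $\omega$ and stream function $\psi$, the linearized Euler equation is
\begin{equation}\label{main}
\left\{\begin{array}{l}
\partial_t\omega+b(y)\partial_x\omega-b''(y)\partial_x\psi=0,\qquad \omega|_{t=0}=\omega_0,\\[2pt]
\Delta\psi=\omega,\qquad \psi|_{y=0,1}=0.
\end{array}\right.
\end{equation}
The Fourier coefficients of $\omega$ in $x$ evolve independently. The mode $k=0$ is constant in time, and for $k\neq0$ we have
\begin{equation}\label{Lk}
\partial_t\omega_k+ikL_k\omega_k=0,\qquad L_k:=b+b''\,(k^2-\partial_y^2)^{-1},
\end{equation}
where the inverse is taken with Dirichlet conditions. The operator $L_k$ on $L^2(0,1)$ is a compact perturbation of multiplication by $b$. Its resolvent is therefore meromorphic outside the range of $b$.

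\subsection{The linear inviscid damping}
When $b''=0$ the vorticity is simply transported. It moves to high frequencies, and the nonzero modes of $\psi$ decay like $t^{-2}$. Zillinger \cite{Z1} obtained such decay for flows close to the Couette flow, and Wei, Zhang and Zhao \cite{WZZ1} for general monotone flows without embedded eigenvalues. Other proofs in Sobolev spaces are due to Grenier, Nguyen, Rousset and Soffer \cite{GNRS}, Jia \cite{JiaL}, and Wei, Zhang and Zhu \cite{WZZhu}. The last of these combines a space-time estimate with a commuting vector field.

\subsection{Nonlinear inviscid damping and Gevrey regularity}
Since the work of Bedrossian and Masmoudi \cite{BM}, the nonlinear theory has been set in Gevrey spaces, and it needs linear estimates in the same spaces. For general monotone flows these were proved by Jia \cite{Jia}, through a study of the generalized eigenfunctions of $L_k$. Ionescu and Jia \cite[Section 8]{IJ} adapted that argument in their proof of nonlinear damping. The independent proof of Masmoudi and Zhao \cite{MZ} uses instead Gevrey bounds for the Fourier kernel of a wave operator. Zillinger \cite{Z2} found a short proof of linear Gevrey stability by energy estimates, but it requires $b''$ to be small and does not keep the Gevrey radius of the data. Our aim is a short proof of the full theorem of \cite{Jia}.

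\subsection{The main results}
Fix $s\in(0,1)$ and put $\sigma:=(1+s)/2$. The hypotheses on $b\in C^\infty([0,1])$ are those of \cite{Jia}.

\smallskip
(1) For some $\vartheta_0\in(0,1/10)$ we have $\vartheta_0/100\le b'\le 1/(100\vartheta_0)$ and
\begin{equation}\label{B}
{\rm supp}\,b''\subseteq[\vartheta_0,1-\vartheta_0],\qquad
\|b\|_{L^\infty}^2+\int_\R e^{2\vartheta_0\langle\xi\rangle^\sigma}\big|\wt{b''}(\xi)\big|^2\,d\xi<1/\vartheta_0.
\end{equation}

(2) There are no embedded eigenvalues:
\begin{equation}\label{Sp}
\text{for every $k\neq0$, the operator $L_k$ has no eigenvalue in $I:=[b(0),b(1)]$.}
\end{equation}

Fix also $\vartheta_1\in(0,\vartheta_0)$ and a cutoff $\varphi$, supported in $[\vartheta_1/3,1-\vartheta_1/3]$ and equal to $1$ on $[\vartheta_1/2,1-\vartheta_1/2]$, with $e^{\langle\xi\rangle^\sigma}\wt\varphi\in L^2(\R)$. In the coordinates $v=b(y)$, $z=x-tv$ we write
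\[
f(t,z,v):=\omega(t,x,y),\quad \phi(t,z,v):=\psi(t,x,y),\quad \Psi(v):=\varphi(y),\quad \beta(v):=b''(y),
\]
and $f_0:=f(0)$. The Gevrey norm of the nonzero modes is
\[
\|g\|_{\mathcal G^\lambda}^2:=\sum_{k\neq0}\int_\R e^{2\lambda\langle k,\xi\rangle^s}|\wt g(k,\xi)|^2\,d\xi .
\]

\begin{theorem}[Jia {\cite[Theorem 1.1]{Jia}}]\label{thm}
Assume {\rm(1)} and {\rm(2)}. Let $\omega$ solve \eqref{main}, where $\omega_0$ is smooth, is supported in $\T\times[\vartheta_1,1-\vartheta_1]$, and contains no growing mode:
\begin{equation}\label{Dm}
\text{for every $k\ge1$, the function $c\mapsto(c-L_k)^{-1}\omega_0^k$ has no pole in $\Im c>0$.}
\end{equation}
Suppose that $\Lambda:=\|f_0\|_{\mathcal G^\lambda}<\infty$ for some $\lambda\in(0,\infty)$. Then for all $t\ge0$:

{\rm(i)} for $k\neq0$ and $\xi\in\R$,
\begin{equation}\label{U1}
\big|\wt{\Psi\phi}(t,k,\xi)\big|\lesssim\frac{e^{-\lambda\langle k,\xi\rangle^s}}{k^2+(\xi-kt)^2}\,\Lambda;
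\end{equation}

{\rm(ii)} $f(t)$ is supported in $\T\times[b(\vartheta_1),b(1-\vartheta_1)]$, and
\begin{equation}\label{U2}
\|f(t)\|_{\mathcal G^\lambda}\lesssim\Lambda;
\end{equation}

{\rm(iii)} the limit $f_\infty=\lim_{t\to\infty}f(t)$ exists in $\mathcal G^\lambda$, and for $\lambda'\in(0,\lambda)$,
\begin{equation}\label{U3}
\|f(t)-f_\infty\|_{\mathcal G^{\lambda'}}\lesssim_{\lambda'}\Lambda/\langle t\rangle .
\end{equation}
\end{theorem}

\begin{remark}
Two points left implicit in the statement in \cite{Jia} are explicit here, and both are necessary.

First, \eqref{Dm} says that $\Pi\omega_0^k=0$ whenever $\Pi$ is the Riesz projection of an eigenvalue of $L_k$ with $\Im c>0$. It is automatic for spectrally stable flows. In \cite[Proposition 2.1]{Jia} all the discrete projections of the data are assumed to vanish. Conversely \eqref{U2} implies \eqref{Dm}, because $\Pi\omega_0^k=e^{iktL_k}\Pi\,\omega_k(t)$ and $\|e^{iktL_k}\Pi\|\to0$ as $t\to\infty$.

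Second, the constant in \eqref{U3} depends on $\lambda'$; see Remark \ref{sharp}.
\end{remark}

We obtain Theorem \ref{thm} from a stronger estimate, which involves no weights and needs no Gevrey regularity of the data.

\begin{theorem}\label{thm2}
Assume {\rm(1)} and {\rm(2)}. There is $\delta>0$ such that, for every smooth $\omega_0$ supported in $\T\times[\vartheta_1,1-\vartheta_1]$ and satisfying \eqref{Dm}, and for $\Phi\in\{\Psi,\beta\}$, $t\ge0$, $k\ne0$, $\xi\in\R$,
\begin{equation}\label{U4}
\big|\wt{\Phi\phi}(t,k,\xi)\big|\lesssim\frac{M_k(\xi)}{k^2+(\xi-kt)^2},\qquad
M_k(\xi):=\int_\R e^{-\delta|\xi-\eta|^\sigma}\big|\wt{f_0}(k,\eta)\big|\,d\eta .
\end{equation}
\end{theorem}

\subsection{Main ideas of the proof}
The equation for $f$ would commute with translations in $v$ if there were no walls and the coefficients were constant. Take initial data of frequency $\eta$, translate the solution by $a$ while holding the walls fixed, and multiply it by $e^{-ia\eta}$. The result solves an equation of the same form. The coefficients and the data of this equation are Gevrey functions of $a$, uniformly in $\eta$. By the limiting absorption principle, the equation at $a=0$ is given by an isomorphism between two space-time Hilbert spaces. Hence the solution is also a Gevrey function of $a$, uniformly in time. But its Fourier transform at frequency $\xi$ depends on $a$ only through the factor $e^{ia(\xi-\eta)}$. This forces the decay $e^{-\delta|\xi-\eta|^\sigma}$ in \eqref{U4}.

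This argument replaces the spectral representation formula, the limits of generalized eigenfunctions, the Gevrey bounds for the Green's function, the commutator estimates and the approximation of weights in \cite{Jia}. Apart from textbook analysis, we quote only the fact that Gevrey classes are closed under composition and inverse functions.

Several ingredients have earlier sources. The translation is the time-dependent form of Jia's shift $(v,w)\mapsto(v+w,w)$ in \cite{Jia}, and away from the walls it is generated by the vector field of \cite{WZZhu}. Section \ref{lim} is proved in full, but its content is known. The compactness argument follows \cite{WZZ2,Jia}, and the passage to space-time estimates, which goes back to Kato \cite{Kato}, follows \cite{WZZhu}. Maps of the form $v+a\chi(v)$ are used in the theory of resonances \cite{Hun}. The principle that smoothness under a group action survives inversion and gives off-diagonal decay is developed in \cite{GK,Klotz}, and Lemma \ref{calc} is a standard fact of this kind. Our contribution is the way these are combined in section \ref{gev}.

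\subsection{Organization and notations}
In section \ref{rep} we derive an integral equation for the stream function, and in section \ref{lim} we solve it. Section \ref{gev} contains the main argument. The theorems are proved in section \ref{evo}. The appendix records the regularity of the coefficients.

We write $g=\sum_k g_k(v)e^{ikz}$, and similarly in $x$; the coefficients of the data are $\omega_0^k$ and $f_0^k$. We set $\wt h(\xi)=\int h(v)e^{-i\xi v}dv$ and $\wt g(k,\xi)=\wt{g_k}(\xi)$. Functions on an interval are extended by zero unless we say otherwise. Implied constants may depend on the fixed objects $b,\varphi,\vartheta_1,s$, and on $\lambda$ where it occurs. They never depend on the data or on the \emph{parameters} $k,\epsilon,t,\tau,\xi,\eta$.

\section{An integral equation for the stream function $\psi$}\label{rep}

Since $\omega$ is real, it suffices to consider $k\ge1$. Let $B(v):=b'(y)$, extended to $\R$ by its values at the endpoints of $I$. Then $\partial_y=B\partial_v$ and $\beta=BB'$. The functions $B'$, $\beta$, $\Psi$ are supported in
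\[
K:=[b(\vartheta_1/3),b(1-\vartheta_1/3)].
\]
In the variable $v$ we have
\[
L_k=v+\beta P^{-1},\qquad P:=k^2-(B\partial_v)^2 .
\]

Let $X^0=L^2(I)$, $X^1=H^1_0(I)$ and $X^2=H^2(I)\cap H^1_0(I)$, with the norms
\[
\|u\|_j^2:=\sum_{l=0}^j k^{2(j-l)}\|\partial_v^lu\|_{L^2(I)}^2 .
\]
Let $X^{-1}$ be the dual of $X^1$ for the pairing $(g,p)=\int_I g\bar p\,dv$. Multiplication by a function $m$ has norm $\lesssim\|m\|_{C^{|j|}(I)}$ on $X^j$. The form
\[
q(u,p):=(Pu,p/B)=\int_I\big(Bu'\bar p'+k^2B^{-1}u\bar p\big)\,dv
\]
satisfies $q(u,u)\approx\|u\|_1^2$, so $P:X^1\to X^{-1}$ is invertible by the Lax--Milgram lemma. If $Pu\in X^0$, the same bound gives $k\|u\|_1\lesssim\|Pu\|_0$, and then $B^2u''=k^2u-\beta u'-Pu$ controls $u''$. Thus
\begin{equation}\label{ell}
\|P^{-1}\|_{X^{-1}\to X^1}+\|P^{-1}\|_{X^0\to X^2}\lesssim1 .
\end{equation}

We use the time variable $\tau=kt$ and the spaces $Y^{\pm1}:=L^2(\R_\tau;X^{\pm1})$. For $\epsilon>0$, $g\in X^0$ and $h\in Y^1$ define
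\begin{equation}\label{ED}
Eg(\tau):=\mathbf 1_{\tau\ge0}\,e^{-\tau(\epsilon+iv)}g,\qquad
Dh(\tau):=i\int_0^\infty e^{-r(\epsilon+iv)}h(\tau-r)\,dr .
\end{equation}
The integral converges in $X^0$ for every $\tau\in\R$.

\begin{proposition}\label{duh}
Assume \eqref{Dm} and let $\epsilon>0$. The function
\[
u(\tau,v):=-\mathbf 1_{\tau\ge0}\,e^{-\epsilon\tau}\psi_k(\tau/k,y)
\]
belongs to $Y^1$. With $g=f_0^k$, it satisfies at every time $\tau$ the equation
\begin{equation}\label{eq}
Pu+D(\beta u)=Eg .
\end{equation}
\end{proposition}

\begin{proof}
For $\tau\ge0$ we have $Pu(\tau)=e^{-\epsilon\tau}\omega_k(\tau/k)$. By \eqref{Lk}, $(\partial_\tau+\epsilon+iv)Pu=-i\beta u$ and $Pu(0)=g$, so \eqref{eq} is Duhamel's formula. Next,
\[
\omega_k(\tau/k)=e^{-i\tau L_k}g=\frac1{2\pi i}\oint e^{-i\tau c}(c-L_k)^{-1}g\,dc,
\]
where the contour is a large rectangle around the spectrum. By \eqref{Dm} we may lower its top side to $\Im c=\epsilon/2$. Hence $\|\omega_k(\tau/k)\|_0\le C(k,\epsilon,g)e^{\epsilon\tau/2}$, and $u\in Y^1$.
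\end{proof}

\section{The limiting absorption principle}\label{lim}

\subsection{Elementary bounds for free transport}
For $F\in H^1_0(I)$ and $\Im c>0$ we have
\begin{equation}\label{lc}
\ell_c(F):=\int_I\frac{F(v)}{v-c}\,dv=i\int_0^\infty e^{irc}\wt F(r)\,dr .
\end{equation}
The last integral defines $\ell_c$ for real $c$ as well. By the Cauchy--Schwarz inequality with the weight $\langle r\rangle$, and dominated convergence, the functionals $\ell_c$ on $H^1_0(I)$ are uniformly bounded and norm continuous in $c$ on $\Im c\ge0$. In particular, for $h,p\in X^1$,
\begin{equation}\label{lb}
|\ell_c(h\bar p)|\lesssim\|h\|_1\|p\|_{L^\infty}+\|h\|_{L^\infty}\|p\|_1,\qquad
\|h\|_{L^\infty}\le k^{-1/2}\|h\|_1 .
\end{equation}
The second inequality follows from $\|h\|_{L^\infty}^2\le2\|h\|_0\|h'\|_0$.

\begin{lemma}\label{free}
Uniformly in $k\ge1$ and $\epsilon>0$,
\[
\|Eg\|_{Y^{-1}}+\sup_\tau\|Eg(\tau)\|_0\lesssim\|g\|_0,\qquad
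\|Dh\|_{Y^{-1}}+\sup_\tau\|Dh(\tau)\|_0\lesssim\|h\|_{Y^1}.
\]
\end{lemma}

\begin{proof}
Clearly $\|Eg(\tau)\|_0\le\|g\|_0$. By Plancherel's theorem in $v$,
\[
\int_\R\|e^{-i\tau v}g\|_{-1}^2\,d\tau\le\frac1{2\pi}\int_{\R^2}\frac{|\wt g(\xi+\tau)|^2}{k^2+\xi^2}\,d\xi\,d\tau=\frac\pi k\|g\|_0^2 .
\]
This bounds $\|Eg\|_{Y^{-1}}$. It also bounds $\|Dh(\tau)\|_0$, because
\[
|(Dh(\tau),g)|\le\int_0^\infty\|h(\tau-r)\|_1\|e^{irv}g\|_{-1}\,dr\lesssim\|h\|_{Y^1}\|g\|_0 .
\]
Finally, the Fourier transform $h\mapsto\int e^{iw\tau}h(\tau)\,d\tau$ turns $D$ into multiplication by $(v-w-i\epsilon)^{-1}$. By \eqref{lb} this multiplier is uniformly bounded from $X^1$ to $X^{-1}$, and Plancherel's theorem in $\tau$ bounds $\|Dh\|_{Y^{-1}}$.
\end{proof}

\subsection{Solving the integral equation}
The assumption \eqref{Sp} is used only in the next lemma.

\begin{lemma}\label{lap}
There is $\epsilon_0>0$ such that, for $k\ge1$ and $0<\epsilon\le\epsilon_0$, the operator $u\mapsto Pu+D(\beta u)$ is invertible from $Y^1$ to $Y^{-1}$, and its inverse has norm $\lesssim1$.
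\end{lemma}

\begin{proof}
After the Fourier transform in $\tau$, the operator becomes the Rayleigh operator
\[
R(c):=P+\frac{\beta}{v-c}:X^1\to X^{-1},\qquad c=w+i\epsilon,\quad w\in\R .
\]
It is continuous in $w$ and is a compact perturbation of $P$. By the Fredholm alternative and Plancherel's theorem, it suffices to prove $\|u\|_1\lesssim\|R(c)u\|_{-1}$ for small $\Im c>0$.

If this fails, there are $k_n$, $c_n$, $u_n$ with $0<\Im c_n\to0$, $\|u_n\|_1=1$ and $\|R(c_n)u_n\|_{-1}\to0$. We have
\begin{equation}\label{weak}
(R(c_n)u_n,p/B)=q(u_n,p)+\ell_{c_n}(B'u_n\bar p),\qquad p\in X^1 .
\end{equation}
Taking $p=u_n$ and using \eqref{lb}, we find for large $n$ that
\[
1\lesssim\big|\ell_{c_n}(B'|u_n|^2)\big|\lesssim\|u_n\|_{L^\infty}\le k_n^{-1/2}.
\]
Hence $k_n$ is bounded. So is $c_n$, since $|\ell_{c_n}(B'|u_n|^2)|\lesssim1/{\rm dist}(c_n,I)$. Along a subsequence, $k_n=k$, $c_n\to w\in\R$, and $u_n\to u$ both weakly in $X^1$ and uniformly. The lower bound on $\|u_n\|_{L^\infty}$ gives $u\ne0$. Since $\ell_{c_n}\to\ell_w$ in norm, \eqref{weak} yields
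\begin{equation}\label{limit}
q(u,p)+\ell_w(B'u\bar p)=0,\qquad p\in X^1 .
\end{equation}

For real $F$, the imaginary part of \eqref{lc} is a Poisson integral, so $\Im\ell_w(F)=\pi F(w)$. Thus \eqref{limit} with $p=u$ shows that $B'|u|^2$ vanishes at $w$, and then so does $\beta u$. By Hardy's inequality,
\[
g:=-\frac{\beta u}{v-w}\in L^2(I).
\]
Dominated convergence in \eqref{lc} gives $\ell_w(B'u\bar p)=-(g,p/B)$, so \eqref{limit} says that $Pu=g$. Therefore $g\neq0$ and $L_kg=vg+\beta u=wg$. If $w\in I$, this contradicts \eqref{Sp}.

If $w\notin I$, we use the classical substitution $u=(v-w)h$, as in \cite{Howard}. After one integration by parts, \eqref{limit} with $p=u$ becomes
\[
\int_I(v-w)^2\big(B|h'|^2+k^2B^{-1}|h|^2\big)\,dv=0,
\]
which contradicts $u\ne0$.
\end{proof}

From now on $0<\epsilon\le\epsilon_0$. By Lemmas \ref{free} and \ref{lap}, equation \eqref{eq} has a unique solution $u=:Sg\in Y^1$ for each $g\in X^0$. We choose the representative $u(\tau)=P^{-1}[Eg(\tau)-D(\beta u)(\tau)]$, for which \eqref{eq} holds at every time. By \eqref{ell} and Lemma \ref{free}, the linear map $g\mapsto Sg(\tau)$ is bounded from $X^0$ to $X^2$ for every $\tau$.

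\section{Gevrey bounds for plane wave data}\label{gev}

Let $a\mapsto h_a$ take values in a Banach space. Both the family and the space may depend on the parameters. We call the family \emph{Gevrey} if it is smooth near $a=0$ and
\[
[h]_n:=(n!)^{-1/\sigma}\big\|\partial_a^nh_a|_{a=0}\big\|\le C^{n+1}\qquad\text{for all }n\ge0,
\]
with $C$ independent of $n$ and of the parameters. We write $g^a:=g(\cdot+a)$ for translates. The Gevrey hypotheses on $b$ and $\varphi$ enter only through the following fact, which is checked in the appendix:
\begin{equation}\label{coef}
B^a,\ \beta^a,\ \Psi^a\ \text{ are Gevrey families in }C^2(I).
\end{equation}

\begin{lemma}\label{calc}
{\rm(i)} Linear and bilinear maps of norm $\lesssim1$ take Gevrey families to Gevrey families.

{\rm(ii)} Let $T_a:Z\to Z'$ be a Gevrey family of bounded operators, where $T_0$ is invertible and $\|T_0^{-1}\|\lesssim1$. If $h_a\in Z$ and $g_a:=T_ah_a$ is Gevrey in $Z'$, then $h_a$ is Gevrey in $Z$.
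\end{lemma}

\begin{proof}
The linear case of (i) is clear. Since $\binom nj^{1-1/\sigma}\le1$, the Leibniz rule gives $[Q(g,h)]_n\le\|Q\|\sum_{j=0}^n[g]_j[h]_{n-j}$ for a bilinear map $Q$. This proves (i).

In (ii), $T_a$ is invertible near $a=0$, and $h_a=T_a^{-1}g_a$ is smooth there. Differentiate $T_ah_a=g_a$ at $a=0$ and solve for the highest derivative of $h_a$. For a suitable $C$ we get
\[
[h]_n\le C\Big(C^{n+1}+\sum_{j=1}^nC^{j+1}[h]_{n-j}\Big).
\]
The numbers $d_n:=C^{-n}[h]_n$ thus satisfy $d_n\le C^2(1+d_0+\dots+d_{n-1})$. By induction, $1+d_0+\dots+d_n\le(1+C^2)^{n+1}$.
\end{proof}

We can now prove the main estimate.

\begin{proposition}\label{key}
There is $\delta>0$ such that, for $k\ge1$, $0<\epsilon\le\epsilon_0$, $\eta\in\R$ and $\Phi\in\{\Psi,\beta\}$, the function $u:=S(\Psi e^{i\eta v})$ satisfies
\begin{equation}\label{ker}
\big|\wt{\Phi u}(\tau,\xi-\tau)\big|\lesssim\frac{e^{-\delta|\xi-\eta|^\sigma}}{k^2+(\xi-\tau)^2},\qquad\tau,\xi\in\R .
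\end{equation}
Here the Fourier transform is taken in $v$ only.
\end{proposition}

\begin{proof}
{\bf Step 1.} We translate the solution while holding the walls fixed. Choose a smooth function $\chi$ with $0\le\chi\le1$, supported in the interior of $I$ and equal to $1$ on a neighborhood of $K$. For small $|a|$, the map
\[
\kappa_a(v):=v+a\chi(v)
\]
is a diffeomorphism of $I$, and
\begin{equation}\label{tr}
g\circ\kappa_a=g^a\quad\text{on $I$, whenever $g$ is constant on each component of $\R\setminus K$.}
\end{equation}
Indeed, either $\chi(v)=1$, or $\kappa_a(v)$ and $v+a$ lie in the same component of $\R\setminus K$. Define
\[
u_a(\tau,v):=e^{ia(\tau-\eta)}u(\tau,\kappa_a(v)),\qquad
m_a:=\frac{B^a}{1+a\chi'},\qquad P_a:=k^2-(m_a\partial_v)^2 .
\]
Then $u_a\in Y^1$, and $u_a(\tau)\in X^2$ for every $\tau$. By \eqref{tr} we have $m_a=(B\circ\kappa_a)/\kappa_a'$, so the chain rule gives $P_a(h\circ\kappa_a)=(Ph)\circ\kappa_a$ for $h\in X^2$. The function $\Phi u(\tau)$ is supported in $K$, and by \eqref{eq} so is $Pu(\tau)$. Hence \eqref{tr} gives
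\begin{equation}\label{cov}
\Phi^au_a=e^{ia(\tau-\eta)}(\Phi u)^a,\qquad P_au_a=e^{ia(\tau-\eta)}(Pu)^a .
\end{equation}
Now evaluate \eqref{eq} at $v+a$ and multiply by $e^{ia(\tau-\eta)}$. By \eqref{ED} and \eqref{cov},
\begin{align*}
e^{ia(\tau-\eta)}\big(D(\beta u)\big)^a
&=i\int_0^\infty e^{-r(\epsilon+iv)}e^{ia(\tau-r-\eta)}(\beta u)^a(\tau-r)\,dr=D(\beta^au_a),\\
e^{ia(\tau-\eta)}\big(E(\Psi e^{i\eta v})\big)^a&=E(\Psi^ae^{i\eta v}).
\end{align*}
Therefore, at every time $\tau$,
\begin{equation}\label{eqa}
P_au_a+D(\beta^au_a)=E(\Psi^ae^{i\eta v}).
\end{equation}
The oscillating factors $e^{ia\tau}$ and $e^{ia\eta}$ do not appear in this equation.

\smallskip
{\bf Step 2.} We show that $u_a(\tau)$ is Gevrey in $X^2$. By \eqref{coef}, the geometric series for $(1+a\chi')^{-1}$ and Lemma \ref{calc}(i), the family $m_a$ is Gevrey in $C^2(I)$. Hence
\[
P_a=k^2-m_a^2\partial_v^2-m_a(\partial_vm_a)\partial_v
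\]
is a Gevrey family of operators $X^1\to X^{-1}$, and also of operators $X^2\to X^0$. Note that $P_0=P$.

First regard \eqref{eqa} as an equation in $Y^{-1}$. By \eqref{coef} and Lemma \ref{free}, its right-hand side is Gevrey in $Y^{-1}$, and $h\mapsto P_ah+D(\beta^ah)$ is a Gevrey family of operators $Y^1\to Y^{-1}$. At $a=0$ this is the operator of Lemma \ref{lap}. By Lemma \ref{calc}(ii), $u_a$ is Gevrey in $Y^1$.

Next regard \eqref{eqa} as an equation in $X^0$ at a fixed time:
\[
P_au_a(\tau)=E(\Psi^ae^{i\eta v})(\tau)-D(\beta^au_a)(\tau).
\]
Since $\beta^au_a$ is Gevrey in $Y^1$, the fixed-time bounds of Lemma \ref{free} show that the right-hand side is Gevrey in $X^0$, uniformly in $\tau$. By \eqref{ell} and Lemma \ref{calc}(ii), $u_a(\tau)$ is Gevrey in $X^2$.

\smallskip
{\bf Step 3.} We read off the decay. The family $\Phi^au_a(\tau)$ is Gevrey in $X^2$ and vanishes near the endpoints of $I$. We apply to it the functional
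\[
p\mapsto\int_Ie^{-i(\xi-\tau)v}(k^2-\partial_v^2)p\,dv,
\]
which has norm $\lesssim1$ on $X^2$. By \eqref{cov} and integration by parts, the result is
\[
e^{ia(\xi-\eta)}N,\qquad\text{where }N:=\big(k^2+(\xi-\tau)^2\big)\,\wt{\Phi u}(\tau,\xi-\tau).
\]
This scalar family is therefore Gevrey, which means that
\[
|\xi-\eta|^n|N|\le C^{n+1}(n!)^{1/\sigma}\qquad\text{for all }n\ge0 .
\]
Raise this inequality to the power $\sigma$, divide by $(2C^\sigma)^nn!$, and sum over $n$. We obtain $|N|^\sigma\exp\big(|\xi-\eta|^\sigma/(2C^\sigma)\big)\le2C^\sigma$, which is \eqref{ker} with $\delta=1/(2\sigma C^\sigma)$.
\end{proof}

\section{Proof of the main theorems}\label{evo}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $k\ge1$. Since $\Psi=1$ on the support of the smooth function $f_0^k$,
\[
f_0^k=\frac1{2\pi}\int_\R\wt{f_0}(k,\eta)\,\Psi e^{i\eta v}\,d\eta,
\]
and the integral converges absolutely in $X^0$. By Proposition \ref{duh} and uniqueness in $Y^1$,
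\[
\phi_k(t,v)=e^{iktv}\psi_k(t,y)=-e^{\epsilon kt}e^{iktv}\,(Sf_0^k)(kt,v).
\]
The bounded map $g\mapsto Sg(kt)$ passes under the integral. Thus Proposition \ref{key} with $\tau=kt$ gives \eqref{U4} with an extra factor $e^{\epsilon kt}$, and with constants independent of $\epsilon$. Let $\epsilon\to0$. The case $k\le-1$ follows by complex conjugation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
The weight $A_k(\xi):=e^{\lambda\langle k,\xi\rangle^s}$ satisfies $A_k(\xi)\le e^{\lambda|\xi-\eta|^s}A_k(\eta)$. Since $s<\sigma$, the function $e^{\lambda|r|^s-\delta|r|^\sigma}$ belongs to $L^1(\R)\cap L^2(\R)$ for every $\lambda$. The Cauchy--Schwarz and Young inequalities give
\begin{equation}\label{AM}
\sup_{k\ne0,\,\xi\in\R}A_k(\xi)M_k(\xi)+\Big(\sum_{k\neq0}\|A_kM_k\|_{L^2}^2\Big)^{1/2}\lesssim\Lambda .
\end{equation}
Now \eqref{U1} follows from \eqref{U4} with $\Phi=\Psi$.

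In the coordinates $(z,v)$, the first equation of \eqref{main} reads $\partial_tf=\beta\partial_z\phi$. This proves the assertion about the support. With \eqref{U4} for $\Phi=\beta$, it also gives, for $0\le t\le t'$,
\begin{equation}\label{diff}
\big|\wt f(t',k,\xi)-\wt f(t,k,\xi)\big|
\lesssim M_k(\xi)\int_t^\infty\frac{|k|\,dr}{k^2+(\xi-kr)^2}
\lesssim M_k(\xi)\min\Big\{1,\frac{\langle\xi\rangle}{\langle t\rangle}\Big\}.
\end{equation}
Indeed, the integral is always at most $\pi$, and it is at most $4/t$ when $t\ge2\langle\xi\rangle$. Taking $t=0$ and using \eqref{AM}, we obtain \eqref{U2}. By \eqref{AM}, \eqref{diff} and dominated convergence, $f(t)$ converges in $\mathcal G^\lambda$; recall that its zero mode is constant. Finally, let $t'\to\infty$ in \eqref{diff}. Since $\langle\xi\rangle e^{\lambda'\langle k,\xi\rangle^s}\lesssim(\lambda-\lambda')^{-1/s}A_k(\xi)$, we obtain \eqref{U3}.
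\end{proof}

\begin{remark}\label{sharp}
We explain why the constant in \eqref{U3} must depend on $\lambda'$. This is not used above. Suppose that $b''\not\equiv0$ and that $L_1$ has no nonreal eigenvalue. A constant independent of $\lambda'$ would give \eqref{U3} with $\lambda'=\lambda$. Take $f_0=2\beta(v)\cos(z+\eta v)$, so that $\Lambda\lesssim A_1(\eta)$, and put $g_\eta(t):=e^{-i\eta v}f_1(t)$. We would then have
\[
\big\|e^{-\lambda|\xi|^s}\big(\wt{g_\eta}(t)-\wt{g_\eta}(T)\big)\big\|_{L^2}\lesssim1/T\qquad\text{for }t\ge T>0 .
\]
By \eqref{U4}, $g_\eta(t)$ is bounded in $L^2$, and $g_\eta(T)\to\beta$ as $\eta\to\infty$ for fixed $T$. Hence $g_\eta(\eta+t)\to\beta$ weakly, for every $t$. These functions of $t$ all solve $\partial_tg=-i\beta e^{itv}P^{-1}(e^{-itv}g)$, so the constant $g=\beta$ solves it too. At $t=0$ this gives $\beta P^{-1}\beta=0$, which contradicts $q(P^{-1}\beta,P^{-1}\beta)>0$.
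\end{remark}

\appendix
\section{Gevrey regularity of the coefficients}

Consider the class of smooth functions $g$ on $\R$ which satisfy, on each compact interval and for some $C$,
\begin{equation}\label{G}
|g^{(n)}|\le C^{n+1}(n!)^{1/\sigma}\qquad\text{for all }n\ge0 .
\end{equation}
This class is clearly closed under derivatives and primitives. It is classical that it is closed under composition, and that it contains $g^{-1}$ whenever it contains a diffeomorphism $g$ of $\R$; see \cite{Komatsu,RS}.

If $e^{\mu\langle\xi\rangle^\sigma}\wt g\in L^2$ for some $\mu>0$, then \eqref{G} holds. This follows from Fourier inversion, the Cauchy--Schwarz inequality and the bound
\[
|\xi|^n\le(2/(\mu\sigma))^{n/\sigma}(n!)^{1/\sigma}e^{\mu|\xi|^\sigma/2}.
\]
Thus $\varphi$ and, by \eqref{B}, $b''$ belong to the class. So does $b$, once it is extended affinely to a diffeomorphism of $\R$. Therefore $B=b'\circ b^{-1}$, $\beta=b''\circ b^{-1}$ and $\Psi=\varphi\circ b^{-1}$ satisfy \eqref{G}. Since $\partial_a^ng^a|_{a=0}=g^{(n)}$, this proves \eqref{coef}.

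\end{document}
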